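\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\widehat{\mathcal S}}
\newcommand{\bS}{\widehat{\mathbf S}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\ps}{\mathsf s}
\newcommand{\pt}{\mathsf t}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
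\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\eu}{eu}

\title[Faithful categorifications of affine $q$-Schur algebras]
{Faithful categorifications of the affine $q$-Schur algebra
$\widehat{\mathbf S}(n,r)$ for all $n$ and $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Schur quotient of the level-zero Kac--Moody $2$-category of affine $\mathfrak{gl}_n$ maps fully faithfully to extended affine singular Soergel bimodules, over $\Z$ and for all $n\geq2$ and all $r$. This yields a diagrammatic categorification of the integral affine $q$-Schur algebra $\bS(n,r)$, with explicitly known $2$-morphism spaces, for all $n$ and $r$. For $r\leq n-2$ our $2$-category is that of Mackaay and Thiel, and their fullness conjecture follows. For $r=n-1$ the conjecture fails as stated, and holds once one relation is added.
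\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To every symmetrizable Kac--Moody algebra, Khovanov and Lauda \cite{KL} and Rouquier \cite{Rou} attached a $2$-category, given by generators and relations, which categorifies the idempotented quantum group. In finite type $A$, Mackaay, Sto\v si\'c and Vaz \cite{MSV} obtained a categorification of the $q$-Schur algebra from it by killing the weights which are not compositions of $r$. Their quotient maps to Williamson's singular Soergel bimodules \cite{Wil}. Webster \cite{WebS} proved that this $2$-functor is full. For the corresponding equivalence in the language of foams, see \cite[Appendix A]{HRW} and \cite{KRW}.

Mackaay and Thiel \cite{MT} took up affine type $A$. For $3\leq r<n$ they defined a Schur quotient $\cS(n,r)_{[y]}$ over $\Q[y]$, and proved that its Grothendieck group becomes $\bS(n,r)$ over $\Q(q)$. They mapped it to extended affine singular Soergel bimodules. They also constructed a faithful functor $\Sigma_{n,r}$ into it from the extended affine Hecke category, and conjectured that $\Sigma_{n,r}$ is full. In \cite{MT2} they treated $r=n$, using additional generators. These results do not determine the $2$-morphisms of the quotient. In finite type one can descend from a highest weight, but at level zero there is none.

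We determine the $2$-morphisms and remove the restrictions on $n$ and $r$.
\begin{itemize}
\item For $n\geq2$ and any $r$ we consider a $\mathfrak{gl}_n$-version $\cC(n,r)$ of the Schur quotient, defined over $\Z[y]$. Its $2$-functor to bimodules is bijective on $2$-morphisms, and stays faithful after every base change. The $2$-morphism spaces are free, and we give their graded ranks (Theorem \ref{thm:main}).
\item For $n\geq3$, the natural $2$-functor $\cS(n,r)_{[y]}\to\cC(n,r)\otimes\Q$ is faithful exactly when $r\leq n-2$, and full exactly when $r\leq n-1$. For $r=n-1$ its kernel is generated by one element $c$ of degree two (Theorem \ref{thm:compare}).
\item The fullness conjecture of Mackaay and Thiel holds for $3\leq r\leq n-2$. For $r=n-1$ it fails, but holds modulo $c$ (Theorem \ref{thm:conj}).
\item Over any field, $\cC(n,r)$ categorifies the integral form of Lusztig's subalgebra of $\bS(n,r)$, which is all of $\bS(n,r)$ if and only if $r<n$. For all $n\geq1$ and all $r$, the full sub-$2$-category of $\cC(n+1,r)$ on the weights $(\lambda,0)$ categorifies $\bS(n,r)$ over $\Z[q,q^{-1}]$. Over $\Q$, its Karoubi envelope is equivalent to the $2$-category of all extended singular Soergel bimodules between the corresponding rings (Theorems \ref{thm:K0} and \ref{thm:all}).
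\end{itemize}

\begin{rem}
Statements of \cite{MT} are cited from the arXiv version. The identity $c=0$ is asserted there, in the proof that $\Sigma_{n,r}$ is well defined. We prove it for $r\leq n-2$ and disprove it for $r=n-1$. The categorification theorem of \cite{MT} is correct in both cases, by Theorem \ref{thm:K0}.
\end{rem}

The main step is to find the kernel of the action of the KLR algebra on bimodules. We use the description of that algebra by convolution, due to Varagnolo and Vasserot \cite{VV} and to Rouquier, and Lusztig's link between lattices and the cyclic quiver \cite{Lus}. Passing to bimodules amounts to restricting to the open subset of a framed Steinberg variety on which the framing generates. We show that every cycle on the complement is accounted for by one local relation, namely that a certain series attached to a region is a polynomial. Excision in equivariant Chow groups was used in a similar way by Franzen and Reineke \cite{FR} to present Chow rings of quiver moduli.

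The closest earlier result in affine type is the isomorphism of Bowman, Cox and Hazi \cite{BCH} between truncations of quotients of KLR algebras and endomorphism algebras of regular Bott--Samelson objects, which proves a conjecture of Libedinsky and Plaza \cite{LP}. Categorical actions on the affine singular Soergel calculus were studied by Elias and Losev \cite{EL}. We do not use these results.

The sections have the following contents.
\begin{itemize}
\item Sections \ref{sec:setting} and \ref{sec:cats} introduce the algebras and the $2$-categories.
\item Section \ref{sec:rep} constructs the $2$-representation over $\Z$.
\item Section \ref{sec:geom} contains the geometry, and Section \ref{sec:main} deduces full faithfulness.
\item Section \ref{sec:MT} makes the comparison with \cite{MT}.
\item Section \ref{sec:K0} computes the Grothendieck groups.
\end{itemize}

\section{The affine setting}\label{sec:setting}

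\subsection{Notations}
Unless stated otherwise, $n\geq2$ and $r\geq0$. Put $I=\{1,\dots,n\}$ and $\cA=\Z[q,q^{-1}]$. Congruences between indices are modulo $n$. The entries of $\lambda\in\Z^n$ are indexed periodically, and we write $\bar\lambda_i=\lambda_i-\lambda_{i+1}$ and $\alpha_i=\epsilon_i-\epsilon_{i+1}$. Let
\[
\Lambda(n,r)=\{\lambda\in\N^n:\ \lambda_1+\dots+\lambda_n=r\}.
\]
Quotients by monic polynomials in $u$ are expanded in powers of $u^{-1}$. For such a series $f$, we denote its polynomial part by $[f]_+$ and its coefficient of $u^{-1}$ by $\Res_uf$.

\subsection{Polynomial rings and paths}\label{ss:paths}
For $\lambda\in\Lambda(n,r)$, let $p_1,\dots,p_n$ be generic monic polynomials in $u$ of degrees $\lambda_1,\dots,\lambda_n$. Let $R_\lambda$ be the polynomial ring over $\Z[y]$ on their non-leading coefficients. It is graded so that the $p_i$ are homogeneous, with $\deg u=\deg y=2$. We define $p_i$ for all $i\in\Z$ by
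\[
p_{i+n}(u)=p_i(u+y).
\]
For $j\in I$ and $i\in\Z$, put
\[
g^j_i(u;x)=\begin{cases}
u+my-x&\text{if }i=j+mn,\\
(u+my-x)^{-1}&\text{if }i=j+1+mn,\\
1&\text{if }i\not\equiv j,j+1.
\end{cases}
\]

Let $R=\Z[y,z_1,\dots,z_r]$, with fraction field $K$. A \emph{configuration} is an element $a\in\Z^r$. For $i\in\Z$, put
\[
\Omega_i(a)=\{z_k-my:\ a_k+mn=i\}.
\]
The sets $\Omega_1(a),\dots,\Omega_n(a)$ determine $a$. Their sizes form a weight $\mu$, and $a$ defines a homomorphism $R_\mu\to R$ by $p_i\mapsto\prod_{x\in\Omega_i(a)}(u-x)$. Let $a^\lambda$ be the weakly increasing configuration in which each $i\in I$ occurs $\lambda_i$ times. It identifies $R_\lambda$ with the $S_{\lambda_1}\times\dots\times S_{\lambda_n}$-invariants in $R$. In particular $R$ is free over $R_\lambda$. For an $R_\lambda$-module $M$ we write $M_R=M\otimes_{R_\lambda}R$.

An \emph{$E_j$-step} from $a$ lowers by one a coordinate $a_k\equiv j+1$. It moves an element $x$, the \emph{value} of the step, from $\Omega_{j+1}$ to $\Omega_j$. An \emph{$F_j$-step} is the reverse of an $E_j$-step, and has the same value. The \emph{tangent weights} of a step from $a$ are
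\[
x-x'\quad(x'\in\Omega_{j+1}(a)\setminus\{x\})\ \text{ for }E_j,\qquad
x'-x\quad(x'\in\Omega_j(a)\setminus\{x\})\ \text{ for }F_j.
\]

A \emph{word} is a product $X=X_d\cdots X_11_\lambda$ of letters $E_j,F_j$. A \emph{path} of type $X$ starts at $a^\lambda$ and takes an $X_1$-step, then an $X_2$-step, and so on. It is \emph{closed} if it ends at $a^\lambda$. For a path $\ps$, let $\eu(\ps)$ be the product of its tangent weights. The linear form
\[
\nu(z_k)=ra^\lambda_k+k,\qquad \nu(y)=-nr
\]
vanishes on no tangent weight. Let $\deg\ps$ be the number of tangent weights of $\ps$ with $\nu<0$ minus the number with $\nu>0$.

\subsection{The affine $q$-Schur algebra}
Let $\bS(n,r)_\cA$ be the affine $q$-Schur algebra over $\cA$ \cite{Lus,DDF}. It is free over $\cA$. The canonical basis elements $\{A\}$ of $1_\mu\bS(n,r)_\cA1_\lambda$ are indexed by the $\Z\times\Z$-matrices $A$ over $\N$ with $a_{i+n,j+n}=a_{ij}$, row sums $\mu$ and column sums $\lambda$. Such a matrix is \emph{aperiodic} if each diagonal other than the main one contains a zero.

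Let $\bU(n,r)_\cA$ be the subalgebra generated by the $1_\lambda$ and the divided powers of the Chevalley generators $E_i,F_i$. Let $\dot\bU_\cA$ be the integral idempotented quantum group of affine type $A_{n-1}$ with weight lattice $\Z^n$. We drop the subscript $\cA$ after extending scalars to $\Q(q)$. We use four known facts.
\begin{itemize}
\item[(S1)] The $\{A\}$ with $A$ aperiodic form an $\cA$-basis of $\bU(n,r)_\cA$. This is \cite[Theorem 8.2]{Lus}, with \cite{SV} for the integral form.
\item[(S2)] $\bU(n,r)$ is the quotient of $\dot\bU$ by the $1_\lambda$ with $\lambda\notin\Lambda(n,r)$. This is McGerty's presentation \cite{McG}; see \cite[Theorem 5.1.1]{DDF}.
\item[(S3)] For $n\geq1$, repeating a lattice in a periodic flag identifies $\bS(n,r)_\cA$ with
$\bigoplus_{\lambda,\mu}1_{(\mu,0)}\bS(n+1,r)_\cA1_{(\lambda,0)}$.
For $n\geq2$ this sends $E_n\mapsto E_nE_{n+1}$ and $F_n\mapsto F_{n+1}F_n$, and preserves the other generators.
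\item[(S4)] $\bS(n,r)_\cA/(q-1)$ is the ring of $S_r\ltimes(n\Z)^r$-equivariant endomorphisms of the free abelian group on configurations. The generators $E_j$ and $F_j$ act by summing over the corresponding steps.
\end{itemize}
A matrix with a zero row or column is aperiodic. If $\lambda$ and $\mu$ have no zero entry, there is a matrix with these sums whose first superdiagonal is everywhere positive. So (S1) gives
\begin{equation}\label{eq:zero}
1_\mu\bU(n,r)_\cA1_\lambda=1_\mu\bS(n,r)_\cA1_\lambda
\iff\text{$\lambda$ or $\mu$ has a zero entry.}
\end{equation}

\section{The affine Schur quotients}\label{sec:cats}

Our $2$-categories are graded, and $\Hom$ denotes $2$-morphisms of all degrees. To form $\Kar$, we adjoin sums and shifts, keep the $2$-morphisms of degree zero and split idempotents. The terms full and faithful refer to $2$-morphisms.

\subsection{The $2$-category $\cU$}
For $i\neq j$ in $I$, put
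\[
P_{ij}(u,v)=g_i^j(u;v)^{-1},\qquad Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u),
\]
and put $Q_{ii}=0$. Thus $P_{j+1,j}=u-v$ and $P_{1n}=u-v-y$, and the other $P_{ij}$ equal $1$. For $\bi\in I^d$ we write $E_\bi=E_{i_d}\cdots E_{i_1}1_\lambda$, so strands are numbered from the right.

\begin{defn}[\cite{Rou}]\label{def:U}
The additive $\Z[y]$-linear $2$-category $\cU$ has objects $\lambda\in\Z^n$. Its $1$-morphisms are generated by $E_i1_\lambda\colon\lambda\to\lambda+\alpha_i$ and $F_i1_\lambda\colon\lambda\to\lambda-\alpha_i$. Its generating $2$-morphisms are
\begin{gather*}
x\colon E_i1_\lambda\to E_i1_\lambda,\qquad \psi\colon E_iE_j1_\lambda\to E_jE_i1_\lambda,\\
\eta\colon1_\lambda\to F_iE_i1_\lambda,\qquad \varepsilon\colon E_iF_i1_\lambda\to1_\lambda,
\end{gather*}
of degrees $2$, $-(\alpha_i,\alpha_j)$, $1+\bar\lambda_i$ and $1-\bar\lambda_i$. The pair $(\eta,\varepsilon)$ is an adjunction. On $E_\bi$ the KLR relations hold:
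\begin{align*}
\psi_kx_l-x_{s_k(l)}\psi_k&=\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k}),\\
\psi_k^2&=Q_{i_ki_{k+1}}(x_k,x_{k+1}),\\
\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k
&=\delta_{i_k,i_{k+2}}
\frac{Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})-Q_{i_ki_{k+1}}(x_k,x_{k+1})}{x_{k+2}-x_k}.
\end{align*}
Finally, let $\sigma=(F_iE_j\varepsilon)(F_i\psi F_i)(\eta E_jF_i)\colon E_jF_i1_\lambda\to F_iE_j1_\lambda$. One inverts $\sigma$ for $i\neq j$, and for $i=j$ one inverts
\begin{align*}
(\sigma,\varepsilon,\varepsilon x,\dots,\varepsilon x^{\bar\lambda_i-1})&\colon
E_iF_i1_\lambda\to F_iE_i1_\lambda\oplus1_\lambda^{\oplus\bar\lambda_i}&&\text{if }\bar\lambda_i\geq0,\\
(\sigma,\eta,x\eta,\dots,x^{-\bar\lambda_i-1}\eta)&\colon
E_iF_i1_\lambda\oplus1_\lambda^{\oplus-\bar\lambda_i}\to F_iE_i1_\lambda&&\text{if }\bar\lambda_i\leq0.
\end{align*}
\end{defn}

Brundan \cite{Bru} proved that this is the Khovanov--Lauda $2$-category with the same parameters. The linear dependence of the $\alpha_i$ is harmless, because the relations involve only the $\bar\lambda_i$. We need the following properties.
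\begin{itemize}
\item[(U1)] There is a second adjunction $\eta'\colon1_\lambda\to E_iF_i1_\lambda$, $\varepsilon'\colon F_iE_i1_\lambda\to1_\lambda$. There are \emph{bubble series}
$b_i(u)=u^{\bar\lambda_i}(1+\beta_iu^{-1}+\cdots)$ over $\End(1_\lambda)$ with
\[
\varepsilon'x^k\eta=\Res_uu^kb_i(u),\qquad \varepsilon x^k\eta'=\Res_uu^kb_i(u)^{-1}
\]
for all $k\geq0$ \cite{Bru}.
\item[(U2)] $\Hom(E_\bj,E_\bi)$ is spanned by products of dots and upward crossings, multiplied by polynomials in $y$ and the coefficients of the $b_i$ in the rightmost region \cite[Proposition 3.11]{KL}. The proof is an induction on the number of crossings, and is the same for all choices of the $Q_{ij}$.
\item[(U3)] Over a field and with $y=0$, sending generators to generators defines a surjection $\dot\bU_\cA\to K_0(\Kar\cU)$. See \cite[Theorem 1.1]{KL}, and \cite[Theorem A]{WebU} for general parameters.
\end{itemize}

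\subsection{The $2$-categories $\cS(n,r)$ and $\cC(n,r)$}

\begin{defn}
Let $\cS(n,r)$ be the quotient of $\cU$ by the identity $2$-morphisms of the $1_\lambda$ with $\lambda\notin\Lambda(n,r)$.
\end{defn}

For $n\geq3$, the $2$-category $\cS(n,r)\otimes\Q$ is the one denoted $\cS(n,r)^*_{[y]}$ in \cite{MT}. The presentations differ by the signs on $\eta'$ and $\varepsilon'$ given in \cite[Section 3.5.3]{MT}.

\begin{defn}
The $2$-category $\cC(n,r)$ is obtained from $\cS(n,r)$ by adjoining a graded $\Z[y]$-algebra homomorphism $R_\lambda\to\End(1_\lambda)$ for each $\lambda\in\Lambda(n,r)$, subject to
\begin{align}
b_i(u)&=p_i(u)/p_{i+1}(u)&&\text{on }1_\lambda,\label{eq:C1}\\
p_i^{\rm left}(u)&=g_i^j(u;x)\,p_i^{\rm right}(u)&&\text{on }E_j1_\lambda,\label{eq:C2}
\end{align}
for $i,j\in I$. The superscripts indicate the side of the strand on which the coefficients are placed. We write $\Theta\colon\cS(n,r)\to\cC(n,r)$ for the natural $2$-functor.
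\end{defn}

By \eqref{eq:C2} and its mate, the new generators can be moved to the rightmost region at the cost of dots. So for words $X,Y$ with source $\lambda$, the map
\begin{equation}\label{eq:span}
\Hom_{\cU}(X,Y)\otimes_{\Z[y]}R_\lambda\longrightarrow\Hom_{\cC(n,r)}(X,Y)
\end{equation}
is surjective.

\section{A $2$-representation of $\cC(n,r)$}\label{sec:rep}

Up to conventions, the $2$-representation below is that of \cite[Section 5]{MT}, which extends the one in \cite{KL}. We give a direct construction, since we need it over $\Z$ and for all $n$ and $r$.

\subsection{The bimodules}
If $\lambda$ and $\mu=\lambda+\alpha_j$ lie in $\Lambda(n,r)$, the substitution $p_i\mapsto g_i^j(u;x)p_i$ is a ring isomorphism
\[
R_\mu[x]/(p_j(x))\cong R_\lambda[x]/(p_{j+1}(x)).
\]
Both sides are polynomial rings over $\Z$. Let $B(E_j1_\lambda)$ be this ring as an $(R_\mu,R_\lambda)$-bimodule, with $1$ in degree $1-\lambda_{j+1}$. Let $B(F_j1_\mu)$ be the same ring as an $(R_\lambda,R_\mu)$-bimodule, with $1$ in degree $1-\mu_j$.

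For a word $X$ from $\lambda$ to $\mu$, let $B(X)$ be the tensor product of the bimodules of its letters, or zero if $X$ leaves $\Lambda(n,r)$. It is a commutative ring, free over $R_\lambda$ and generated over $R_\lambda$ by one variable $x_s$ for each letter.

\begin{lem}\label{lem:paths}
Sending $x_s$ to the value of the $s$-th step identifies $B(X)\otimes_{R_\lambda}K$ with the $K$-valued functions on the paths of type $X$. The module $\Hom(B(X),B(Y))_R$, where $\Hom$ denotes bimodule maps, consists of the $R$-linear maps $B(X)_R\to B(Y)_R$ whose matrix entries vanish between paths with different endpoints.
\end{lem}

\begin{proof}
Each letter adjoins a root of a polynomial which, on a given path, splits over $K$ with distinct roots. This proves the first statement. On a path ending at $a$, the ring $R_\mu$ acts by the homomorphism defined by $a$. Different endpoints give different homomorphisms, and the second statement follows because $R$ is flat over $R_\lambda$.
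\end{proof}

\subsection{The $2$-representation}
Let dots act by multiplication. For a polynomial $f$ in the dots of $E_\bi$, put
\begin{equation}\label{eq:psi}
\psi_kf=\begin{cases}
(f-s_kf)/(x_{k+1}-x_k)&\text{if }i_k=i_{k+1},\\
P_{i_{k+1}i_k}(x_k,x_{k+1})\,s_kf&\text{otherwise.}
\end{cases}
\end{equation}
In $B(F_iE_i1_\lambda)$ and $B(E_iF_i1_\lambda)$, write $x$ for the variable of $E_i$ and $x'$ for that of $F_i$. Put
\begin{equation}\label{eq:cup}
\eta(1)=p_i(x'),\qquad\varepsilon(f(x,x'))=\Res_uf(u,u)/p_i(u).
\end{equation}

\begin{prop}\label{prop:rep}
These formulas define a graded $2$-functor $\Gamma$ from $\cC(n,r)$ to bimodules, with $\Gamma(\lambda)=R_\lambda$ and $\Gamma(X)=B(X)$, under which $R_\lambda$ acts by multiplication.
\end{prop}

\begin{proof}
\noindent$\bullet$ \emph{Crossings.}
A polynomial is zero in $B(E_\bi)$ if and only if it vanishes on all paths. Two consecutive steps which change different coordinates can be exchanged, keeping their values and the endpoint. If steps $k$ and $k+1$ of a path of type $E_{s_k\bi}$ change the same coordinate, then $i_k\neq i_{k+1}$ and the factor $P_{i_{k+1}i_k}(x_k,x_{k+1})$ vanishes on that path. So \eqref{eq:psi} defines bimodule maps. The KLR relations already hold on polynomials \cite[Proposition 3.12]{Rou}.

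\smallskip\noindent$\bullet$ \emph{Adjunction.}
The map $\varepsilon$ is given by the trace of the Frobenius extension $R_\mu\subset R_\mu[x]/(p_i(x))$. Its Casimir element is $(p_i(x')-p_i(x))/(x'-x)$. For $\mu=\lambda+\alpha_i$, rewriting this over $R_\lambda$ gives $\eta(1)$. The degrees of all the maps are as in Definition \ref{def:U}.

\smallskip\noindent$\bullet$ \emph{Inversion for $i\neq j$.}
The bimodules $B(E_jF_i1_\lambda)$ and $B(F_iE_j1_\lambda)$ have the same rank, which we may assume is not zero. Let $x,x'$ be the variables of $E_j,F_i$, and put $h(u)=[p_i(u)/P_{ij}(u,x)]_+$. The definition of $\sigma$ gives
\[
\sigma(1)=\Res_v\frac{P_{ij}(v,x)}{p_i(v)}\cdot\frac{h(x')-h(v)}{x'-v}=1,
\]
since the numerator is monic in $v$ of degree $\lambda_i-1$. As $\sigma$ commutes with dots, it is surjective, and hence bijective.

\smallskip\noindent$\bullet$ \emph{Inversion for $i=j$.}
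Put $p=p_i$ and $\tilde p=p_{i+1}$. Then
\begin{align*}
B(E_iF_i1_\lambda)&=R_\lambda[x,x']/\bigl(p(x'),\ \tilde p(x)(x-x')\bigr),\\
B(F_iE_i1_\lambda)&=R_\lambda[x,x']/\bigl(\tilde p(x),\ p(x')(x-x')\bigr).
\end{align*}
The twisted Leibniz rule for $\psi$ gives
\[
\sigma(f)=\Res_v\frac1{p(v)}\Bigl(f(x,v)\frac{p(x')-p(v)}{x'-v}-p(x')\frac{f(v,v)-f(x,v)}{v-x}\Bigr).
\]
So $\sigma$ induces the identity on the common quotient $R_\lambda[x,x']/(p(x'),\tilde p(x))$. The kernels of the two quotient maps consist of the $h(x)\tilde p(x)$ with $\deg h<\lambda_i$ and of the $h(x)\eta(1)$ with $\deg h<\lambda_{i+1}$, respectively. On the first kernel,
\[
\sigma(h\tilde p)=-[h\tilde p/p]_+(x)\,\eta(1),\qquad
\varepsilon(x^kh\tilde p)=\Res_uu^kh\tilde p/p.
\]
The leading term of $\tilde p/p$ is $u^{-\bar\lambda_i}$. Hence the map to be inverted, restricted to these kernels and the copies of $R_\lambda$, is triangular with diagonal entries $\pm1$. It is therefore invertible, and $\Gamma$ is defined on $\cS(n,r)$.

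\smallskip\noindent$\bullet$ \emph{Relations \eqref{eq:C1} and \eqref{eq:C2}.}
The second holds by construction. Exchanging the roles of $p$ and $\tilde p$ in \eqref{eq:cup} gives an adjunction in the other direction. It differs from $(\Gamma\eta',\Gamma\varepsilon')$ by an automorphism of the bimodule $B(E_i1_\lambda)$. That bimodule is generated by $1$ and is a polynomial ring, so the automorphism is $\pm1$.

The two kinds of dotted bubbles therefore map to $\pm\Res_uu^kp/\tilde p$ and $\pm\Res_uu^k\tilde p/p$, with signs independent of $k$. If $\bar\lambda_i\neq0$, comparing leading terms gives $\Gamma(b_i)=p/\tilde p$. If $\bar\lambda_i=0$, then $\Gamma(b_i)=1\pm(p/\tilde p-1)$ has inverse $1\pm(\tilde p/p-1)$. This forces both signs to be positive, unless $p=\tilde p=1$. In either case \eqref{eq:C1} holds.
\end{proof}

\section{Lattices and framed quiver representations}\label{sec:geom}

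Fix $\lambda\in\Lambda(n,r)$. Let $T=(\C^*)^{r+1}$, with basis of characters $y,z_1,\dots,z_r$. We use equivariant Chow groups with integer coefficients \cite{EG}, and the operations on them from \cite{Ful}. By \emph{excision} we mean the exact sequence $\CH(S')\to\CH(S)\to\CH(S\setminus S')\to0$ for $S'$ closed in $S$.

\subsection{Chains of lattices}
Let $T$ act on $\C((t))^r$ so that the monomial $t^me_k$ has weight $z_k-my$. A \emph{chain} is a sequence of $\C[[t]]$-lattices $(L_i)_{i\in\Z}$ with $L_i\supseteq L_{i+1}$ and $L_{i+n}=tL_i$. For a configuration $a$, let $L(a)_i$ be the lattice generated by the $t^me_k$ with $a_k+mn>i$. Then $L(a)_{i-1}/L(a)_i$ has weights $\Omega_i(a)$.

An $E_j$-step on a chain replaces $L_j$ by a hyperplane in it containing $L_{j+1}$, and changes the $L_{j+mn}$ accordingly. An $F_j$-step is the reverse. For a word $X$ of length $d$ with source $\lambda$, let $Y_X$ be the variety of sequences of chains $L^0=L(a^\lambda),L^1,\dots,L^d$ related by the steps in $X$.

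This is a tower of projective bundles. Its $T$-fixed points are the paths of type $X$, and its tangent weights are those of Section \ref{ss:paths}. The projective bundle theorem gives
\[
\CH^T(Y_X)=B(X)_R.
\]
Here $x_s$ is the first Chern class of the line by which $L^{s-1}$ and $L^s$ differ. Restriction to fixed points is the evaluation of Lemma \ref{lem:paths}.

\begin{prop}\label{prop:fibre}
Let $X$ be a word from $\lambda$ to $\lambda$, and let $Z_X\subset Y_X$ be defined by $L^d=L^0$. Push-forward identifies $\CH^T(Z_X)$ with
\[
\Hom(R_\lambda,B(X))_R\subset B(X)_R.
\]
This is a direct summand, with a basis having one element of degree $\deg\ps$ for each closed path $\ps$.
\end{prop}

\begin{proof}
Regard $\nu$ as a cocharacter of $T$. Its attracting cells form a $T$-stable affine paving of $Y_X$ indexed by the paths \cite[Section 3]{Bri}. The classes of their closures generate $B(X)_R$ by excision. Their number equals the rank, so they form a basis. The class indexed by $\ps$ has degree $\deg\ps$.

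The monomial $t^me_k$ has $\nu$-weight $r(a_k^\lambda+mn)+k$. These weights are distinct, and $L^0_i$ is generated by the monomials of weight greater than $r(i+1)$. The limit of a lattice under $\nu$ is generated by the lowest monomials of its elements. A lattice with limit $L_i^0$ is therefore contained in $L^0_i$, and hence equal to it. So $Z_X$ is the union of the cells of the closed paths.

It follows that $\CH^T(Z_X)$ maps isomorphically onto the span of the corresponding basis elements. These vanish on all paths which are not closed. Their span is saturated, and its rank is the number of closed paths. So it consists of all elements with this vanishing property, and Lemma \ref{lem:paths} finishes the proof.
\end{proof}

\subsection{The KLR algebra as a convolution algebra}
Fix an $I$-graded vector space $V$ of dimension $d$. In the rest of this section, $\bi,\bj,\bk$ are sequences in which each $i\in I$ occurs $\dim V_i$ times. Let $H$ be the KLR algebra over $R$ for these sequences, with idempotents $e(\bi)$. It acts faithfully on $\bigoplus_\bi\Pol_\bi$, where $\Pol_\bi=R[x_1,\dots,x_d]$, by \eqref{eq:psi}. Given a reduced expression for each $w\in S_d$, the elements $\psi_we(\bj)$ form a basis of $He(\bj)$ as a right $\Pol_\bj$-module \cite[Theorem 3.7 and Proposition 3.12]{Rou}.

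Put $G=\prod_iGL(V_i)$, and let $\CH$ denote $G\times T$-equivariant Chow groups. Let $T$ act trivially on $V_1,\dots,V_n$, and put $V_{i+n}=V_i\otimes\C_{-y}$. Write $L=L(a^\lambda)$ and $L_i=W_{i+1}\oplus L_{i+1}$, with $W_{i+1}$ spanned by monomials. Let
\[
N=\bigoplus_{i\in I}\Hom(W_{i+1}\oplus V_{i+1},V_i),
\]
with elements $\phi=(\phi_i)$.

A \emph{flag of type $\bi$} is a complete flag of graded subspaces $V=V^0\supset\dots\supset V^d=0$ with $V^{s-1}/V^s$ in degree $i_s$. Let $\tY_\bi$ be the variety of pairs consisting of such a flag and a $\phi\in N$ with $\phi_i(V_{i+1}^s)\subset V_i^s$ for all $i$ and $s$. It is a vector bundle over a flag variety of $G$. So $\CH(\tY_\bi)=\Pol_\bi$, with $x_s=c_1(V^{s-1}/V^s)$. Put
\[
\tZ_{\bi\bj}=\tY_\bi\times_N\tY_\bj,\qquad \tZ=\bigsqcup_{\bi,\bj}\tZ_{\bi\bj}.
\]
Then $\CH(\tZ)$ is an algebra under convolution, that is, refined intersection over the smooth middle factor followed by push-forward. It acts on $\bigoplus_\bi\Pol_\bi$.

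Flags of types $\bi$ and $\bj$ are in \emph{position} $w\in S_d$ if there is a homogeneous basis $v_1,\dots,v_d$ such that their $m$-th members are spanned by the $v_s$ with $w(s)>m$ and with $s>m$, respectively. Such pairs form a $G$-orbit $O_w$, which is an affine bundle over the variety of flags of type $\bj$. Write
\[
s\prec s'\quad\text{if}\quad s<s'\text{ and }w(s)<w(s').
\]
The preimage $\tZ_w\subset\tZ_{\bi\bj}$ of $O_w$ is a vector bundle over $O_w$. Its fibre $N_w$ is spanned by the spaces $\Hom(W_{i+1},V_i)$ and by the matrix units $v_s\mapsto v_{s'}$ with $s\prec s'$ and $j_s\equiv j_{s'}+1$. The union $\tZ_{\leq w}$, taken in the Bruhat order, is closed.

\begin{lem}\label{lem:factor}
Let $w=w'w''$ with $\ell(w)=\ell(w')+\ell(w'')$, and put $\bk=w''\bj$. The projection
\[
\tZ'=\tZ_{\leq w'}\times_{\tY_\bk}\tZ_{\leq w''}\longrightarrow\tZ_{\leq w}
\]
is an isomorphism over $\tZ_w$. The refined intersection of two classes which restrict to $[\tZ_{w'}]$ and $[\tZ_{w''}]$ restricts there to $[\tZ_w]$.
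\end{lem}

\begin{proof}
By the Bruhat decomposition, the image lies in $\tZ_{\leq w}$, and a pair of flags in position $w$ has a unique middle flag. Its $m$-th member is spanned by the $v_s$ with $w''(s)>m$. Since $s\prec s'$ implies $w''(s)<w''(s')$, this flag is preserved by $N_w$.

It remains to see that $\tZ_{w'}$ and $\tZ_{w''}$ are transverse over $\tY_\bk$. Both map submersively to the variety of middle flags. No pair of basis vectors is inverted twice, so their fibres together span the fibre of $\tY_\bk$.
\end{proof}

The next lemma is the framed version, for Chow groups, of the theorem of \cite{VV}.

\begin{lem}\label{lem:KLR}
The actions on $\bigoplus_\bi\Pol_\bi$ identify $\CH(\tZ)$ with $H$. Up to sign, $\psi_we(\bj)$ is the image of a class $\zeta_w\in\CH(\tZ_{\leq w})$ which restricts to $[\tZ_w]$.
\end{lem}

\begin{proof}
If $j_k=j_{k+1}$, the closure of $\tZ_{s_k}$ is a $\mathbb P^1$-bundle over $\tY_\bj$, and its class acts by a Demazure operator. Otherwise $\tZ_{s_k}$ is a subbundle of $\tY_{s_k\bj}$ with normal Euler class $\pm P_{j_{k+1}j_k}(x_k,x_{k+1})$. In both cases the class acts by $\pm\psi_k$.

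Convolving along a reduced expression gives $\zeta_w$, by Lemma \ref{lem:factor}. We have $\CH(\tZ_w)=[\tZ_w]\Pol_\bj$, so by excision the $\zeta_w$ generate $\CH(\tZ)$ over the polynomial rings. The operators by which they act are, up to sign, a basis of $H$ over these rings.
\end{proof}

\subsection{The stable locus}
Let $\tY_\bi^\circ$ and $\tZ_{\bi\bj}^\circ$ be the open subsets on which every $\phi_i$ is surjective.

\begin{prop}\label{prop:stable}
The map $e(\bi)He(\bj)\to\Hom(B(E_\bj),B(E_\bi))_R$ given by $\Gamma$ is the restriction $\CH(\tZ_{\bi\bj})\to\CH(\tZ^\circ_{\bi\bj})$ followed by an isomorphism. In particular it is surjective.
\end{prop}

\begin{proof}
Consider a point of $\tY_\bi$, and extend $\phi$ periodically. Since $n\geq2$, the maps $V_{i+1}\to V_i$ send $V^{s-1}$ into $V^s$. So the recursion
\[
\pi_i(w+l)=\phi_i(w,\pi_{i+1}(l))\qquad(w\in W_{i+1},\ l\in L_{i+1})
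\]
defines a periodic family of maps $\pi_i\colon L_i\to V_i$. By Nakayama's lemma, all $\pi_i$ are surjective if and only if all $\phi_i$ are. In that case the chains $L_i^s=\pi_i^{-1}(V^s_i)$ form a point of $Y_{E_\bi}$. Conversely, a point of $Y_{E_\bi}$ together with isomorphisms $L_i/L_i^d\cong V_i$, for $i\in I$, determines $\phi$ and the flag.

Thus $\tY^\circ_\bi\to Y_{E_\bi}$ is a $T$-equivariant principal $G$-bundle. Restriction to $\tY_\bi^\circ$ is the quotient map $\Pol_\bi\to B(E_\bi)_R$. Likewise $\tZ^\circ_{\bi\bj}/G$ consists of the pairs in $Y_{E_\bi}\times Y_{E_\bj}$ with the same last chain. This is $Z_X$ for $X=F_{j_1}\cdots F_{j_d}E_\bi$. Hence $\Gamma$ factors through the restriction to $\CH^T(Z_X)$, where $\zeta$ acts by
\[
\Phi_\zeta(f)=\mathrm{pr}_{1*}(\mathrm{pr}_2^*f\cap\zeta).
\]

We claim that the adjunction isomorphism
\[
\Hom(B(E_\bj),B(E_\bi))_R\cong\Hom(R_\lambda,B(X))_R
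\]
sends $\Phi_\zeta$ to the push-forward of $\zeta$ to $Y_X$, up to a sign independent of $\zeta$. Proposition \ref{prop:fibre} then finishes the proof.

The closed paths of type $X$ are the $\ps\bar\pt$, where $\ps$ and $\pt$ are paths of types $E_\bi$ and $E_\bj$ with the same endpoint, and $\bar\pt$ is $\pt$ reversed. Over $K$, write $\zeta=\sum c_{\ps\pt}[\ps\bar\pt]$. The matrix entry of $\Phi_\zeta$ from $\pt$ to $\ps$ is $c_{\ps\pt}\eu(\ps)$. The push-forward of $\zeta$ has value $c_{\ps\pt}\eu(\ps)\eu(\bar\pt)$ at $\ps\bar\pt$.

By \eqref{eq:cup}, the element $\eta(1)$ vanishes on a two-step path unless the second step undoes the first. In that case its value is the product of the tangent weights of the second step, up to a sign depending only on the word. So the unit of the adjunction for $E_\bj$ is supported on the paths $\pt\bar\pt$, with values $\pm\eu(\bar\pt)$ and a common sign. Applying $\Phi_\zeta$ to it proves the claim.
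\end{proof}

\subsection{The unstable locus}
For a sequence $\bk$ and $0\leq m\leq d$, put
\[
p_i^{\bk,m}(u)=p_i(u)\prod_{s\leq m}g_i^{k_s}(u;x_s).
\]
Let $J\subset H$ be the two-sided ideal generated by all elements
\begin{equation}\label{eq:J}
\Res_u\bigl(u^l\,p_{i+1}^{\bk,m}(u)\bigr)\,e(\bk)\qquad(i\in I,\ l\geq0).
\end{equation}

\begin{prop}\label{prop:kernel}
The kernel of the restriction $H=\CH(\tZ)\to\CH(\tZ^\circ)$ is contained in $J$.
\end{prop}

\begin{proof}
Fix $\bi,\bj$ and let $U=\tZ_{\bi\bj}\setminus\tZ_{\bi\bj}^\circ$. By excision, we must show that the image of $\CH(U)$ lies in $J$. Put $U_w=U\cap\tZ_w$ and $U_{\leq w}=U\cap\tZ_{\leq w}$. Call a class in $\CH(U_w)$ \emph{good} if it is the restriction of a class in $\CH(U_{\leq w})$ whose image in $H$ lies in $J$. Good classes form a $\Pol_\bj$-submodule. By excision and induction on the Bruhat order, it suffices to show that $\CH(U_w)$ is generated by good classes.

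\smallskip\noindent$\bullet$ \emph{Order ideals.}
Let $D\subset\{1,\dots,d\}$ be an order ideal for $\prec$, so that $s\prec s'\in D$ implies $s\in D$. Let $w''$ be the permutation which lists first $D$ and then its complement, each in increasing order. An inversion of $w''$ is a pair $s<s'$ with $s\notin D$ and $s'\in D$. Since $s\not\prec s'$, it is also an inversion of $w$. So $w=w'w''$ is a factorization as in Lemma \ref{lem:factor}.

Put $m=|D|$ and $\bk=w''\bj$. The $m$-th member of the middle flag is
\[
V^D=\operatorname{span}(v_s:\ s\notin D).
\]
In particular $V^D$ defines an equivariant vector bundle on $O_w$, and it is preserved by $N_w$.

\smallskip\noindent$\bullet$ \emph{Generators of $\CH(U_w)$.}
For $i\in I$, let $M_i$ be the variety of pairs consisting of a point of $\tZ_w$ and a hyperplane $\Xi\subset V_i$ containing the image of $\phi_i$. The projection $M_i\to U_w$ is proper. It is a projective bundle over each locus on which $\phi_i$ has constant positive corank. By excision, $\bigoplus_i\CH(M_i)\to\CH(U_w)$ is surjective.

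Let $\mathbb P_D\to\tZ_w$ be the bundle of hyperplanes $\Xi\subset V_i$ containing $V_i^D$, and put $h=c_1(V_i/\Xi)$. The map $\phi_i$ induces a section $\theta$ of the vector bundle
\begin{equation}\label{eq:bundle}
\Hom\bigl(W_{i+1}\oplus V_{i+1}/V_{i+1}^D,\ V_i/\Xi\bigr)
\end{equation}
on $\mathbb P_D$. Its zero locus is the closed subset $M_{i,D}\subset M_i$ on which $\Xi\supset V_i^D$.

We have $V^{D\cap D'}=V^D+V^{D'}$. So for each $\Xi$ there is a smallest order ideal $D(\Xi)$ with $\Xi\supset V_i^{D(\Xi)}$. It is generated by the $s'$ with $j_{s'}=i$ and $v_{s'}\notin\Xi$. The condition $D(\Xi)=D$ defines open subsets $\mathbb P_D^\circ\subset\mathbb P_D$ and $M^\circ_{i,D}\subset M_{i,D}$. The complement of the latter is the union of the $M_{i,D'}$ with $D'\subsetneq D$.

Suppose that $D(\Xi)=D$. Then the linear map from $N_w$ to the fibre of \eqref{eq:bundle} is surjective. This is clear for the summand coming from $W_{i+1}$. If $s\in D$ and $j_s\equiv i+1$, there is an $s'\succeq s$ with $j_{s'}=i$ and $v_{s'}\notin\Xi$. We have $s'\neq s$ because $n\geq2$. So the matrix unit $v_s\mapsto v_{s'}$ lies in $N_w$, and the images of these matrix units span the other summand.

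Hence $\theta$ is transverse to the zero section on $\mathbb P_D^\circ$. Moreover $M^\circ_{i,D}$ is a vector bundle over an open subset of a projective bundle over $O_w$. So $\CH(M^\circ_{i,D})$ is generated over $\Pol_\bj$ by the classes $h^l\cap[M^\circ_{i,D}]$. These are the restrictions of
\[
\kappa_{i,D,l}=h^l\cap0^!_\theta[\mathbb P_D]\in\CH(M_{i,D}),
\]
where $0^!_\theta$ is the refined Gysin map to the zero locus of $\theta$ \cite[Section 14.1]{Ful}. By excision and induction on $D$, the $\kappa_{i,D,l}$ generate $\CH(M_i)$. Their images therefore generate $\CH(U_w)$.

\smallskip\noindent$\bullet$ \emph{The generators are good.}
Take the factorization $w=w'w''$ attached to $D$. Let $\zeta\in\CH(\tZ')$ be the refined intersection of $\zeta_{w'}$ and $\zeta_{w''}$. By the definition of convolution, for $f\in\Pol_\bk$ the image of $f\cap\zeta$ in $H$ is $\pm\psi_{w'}f\,\psi_{w''}e(\bj)$.

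Using the $m$-th member of the middle flag in place of $V^D$, the bundle $\mathbb P_D$ extends to a projective bundle $\varpi\colon\mathbb P'\to\tZ'$. The bundle \eqref{eq:bundle}, the section $\theta$ and the class $h$ extend with it. Put
\[
\kappa'=h^l\cap0^!_\theta\,\varpi^*\zeta.
\]
On the zero locus of $\theta$ the map $\phi_i$ is not surjective, so $\kappa'$ pushes forward to $\CH(U_{\leq w})$. By Lemma \ref{lem:factor}, the resulting class restricts on $U_w$ to the image of $\kappa_{i,D,l}$.

The push-forward of $\kappa'$ to $\mathbb P'$ is $h^lc_{\rm top}\cap\varpi^*\zeta$, where $c_{\rm top}$ is the top Chern class of \eqref{eq:bundle}:
\[
c_{\rm top}=p_{i+1}(h)\prod_{s\leq m,\ k_s\equiv i+1}g_{i+1}^{k_s}(h;x_s).
\]
For any polynomial $f$, the projective bundle formula gives
\[
\varpi_*(f(h)\cap\varpi^*\zeta)=\Res_u\frac{f(u)}{\prod_{s\leq m,\ k_s=i}(u-x_s)}\cap\zeta.
\]
So the push-forward of $\kappa'$ to $\tZ'$ is $\Res_u(u^lp^{\bk,m}_{i+1}(u))\cap\zeta$. Its image in $H$ lies in $J$.
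\end{proof}

\section{The $2$-morphisms of $\cC(n,r)$}\label{sec:main}

\begin{thm}\label{thm:main}
Let $n\geq2$ and $r\geq0$. For all words $X,Y$ from $\lambda$ to $\mu$, the map
\[
\Gamma\colon\Hom_{\cC(n,r)}(X,Y)\longrightarrow\Hom(B(X),B(Y))
\]
is bijective. Both sides are graded free $R_\lambda$-modules. Their rank is the number of pairs of paths of types $X$ and $Y$ with the same endpoint. If $\mu=\lambda$, the graded rank of $\Hom(1_\lambda,Y)$ is
\[
\sum_{\ps\text{ closed of type }Y}q^{\deg\ps}.
\]
After extending scalars to any commutative $\Z[y]$-algebra, the $2$-functor $\Gamma$ remains faithful. It remains full if that algebra is flat.
\end{thm}

\begin{proof}
By adjunction we may assume that $X=1_\lambda$. By the inversion relations, $Y$ is a direct summand of a sum of shifts of words $F_{j_1}\cdots F_{j_e}E_\bi$. By adjunction again, it suffices to prove bijectivity on $\Hom(E_\bj,E_\bi)$.

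If $\bi$ and $\bj$ have different lengths, both sides vanish. On the left this follows from (U2) and \eqref{eq:span}. On the right it follows from Lemma \ref{lem:paths}, because every $E$-step lowers the sum of the coordinates by one.

Otherwise $\bi$ is a permutation of $\bj$, because the two words have the same target. By (U2), \eqref{eq:C1} and \eqref{eq:span}, the first of the maps
\[
e(\bi)He(\bj)\longrightarrow\Hom_{\cC(n,r)}(E_\bj,E_\bi)_R
\longrightarrow\Hom(B(E_\bj),B(E_\bi))_R
\]
is surjective. By \eqref{eq:C2}, the series $p^{\bk,m}_{i+1}(u)$ is equal in $\cC(n,r)$ to the polynomial $p_{i+1}(u)$ of the region to the left of the $m$-th strand. So the elements \eqref{eq:J} vanish there, and the first map kills $e(\bi)Je(\bj)$. By Propositions \ref{prop:stable} and \ref{prop:kernel}, the composite is surjective and its kernel lies in $J$. So the second map is bijective. Since $R$ is faithfully flat over $R_\lambda$, so is $\Gamma$.

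By Proposition \ref{prop:fibre} and faithful flatness, the cokernel of $\Hom(R_\lambda,B(Y))\subset B(Y)$ is projective over $R_\lambda$. So this inclusion splits, and it stays injective after any base change. Finitely generated graded projective $R_\lambda$-modules are graded free. The ranks are given by Lemma \ref{lem:paths} and Proposition \ref{prop:fibre}. Finally, the formation of bimodule maps commutes with flat base change.
\end{proof}

In particular $\End(1_\lambda)=R_\lambda$ in $\cC(n,r)$.

\begin{cor}\label{cor:rigid}
A graded $\Q$-linear monoidal functor on $\cC(n,r)(\lambda,\lambda)\otimes\Q$ which is injective on $\End(1_\lambda)$ is faithful.
\end{cor}

\begin{proof}
By adjunction it suffices to consider a non-zero $f\colon1_\lambda\to X$. By the theorem and Lemma \ref{lem:paths}, over $K$ the spaces $\Hom(1_\lambda,X)$ and $\Hom(X,1_\lambda)$ consist of all columns and all rows indexed by the closed paths. So $f'f\neq0$ for some $f'\colon X\to1_\lambda$, and the functor cannot kill $f$.
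\end{proof}

\section{The functors $\Theta$ and $\Sigma_{n,r}$}\label{sec:MT}

In this section $n\geq3$, and scalars are extended to $\Q$.

\subsection{Bubbles in $\cS(n,r)$}
Extend the bubble series to all $i\in\Z$ by $b_{i+n}(u)=b_i(u+y)$. For $i\leq m$, put $b_{i,m}=b_ib_{i+1}\cdots b_{m-1}$. This series has leading term $u^{\lambda_i-\lambda_m}$. The bubble slides of \cite[Section 3.5.2]{MT} say that
\begin{equation}\label{eq:slide}
b_{i,m}^{\rm left}=g_i^j(u;x)\,g_m^j(u;x)^{-1}\,b_{i,m}^{\rm right}\qquad\text{on }E_j1_\lambda.
\end{equation}
Define
\[
c_\lambda=\beta_1+\dots+\beta_n+\lambda_1y\in\End(1_\lambda).
\]
By \eqref{eq:slide} for $b_{1,n+1}$, these elements slide through all strands. We have $\Theta(c_\lambda)=0$, because $\Theta(b_{1,n+1})=p_1(u)/p_1(u+y)$. If $\lambda_m=0$, then $c_\lambda$ is the coefficient of $u^{-1}$ in $b_{m,m+n}$, since $\beta_{i+n}=\beta_i+\bar\lambda_iy$. For $r<n$ we write $(1^r)=\epsilon_1+\dots+\epsilon_r$ and $c=c_{(1^r)}$.

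\begin{lem}\label{lem:poly}
If $\lambda_m=0$ and $m-n<i\leq m$, then $b_{i,m}$ is a polynomial in $\cS(n,r)$.
\end{lem}

\begin{proof}
We use induction on $m-i$, for all $\lambda$ at once. The case $i=m$ is trivial. By periodicity we may assume that $i\in I$. We claim that $b^{\rm right}_{i+1,m}(x)=0$ on $E_i1_\lambda$.

If $m=i+1$, then $E_i1_\lambda=0$. Otherwise $m\not\equiv i,i+1$, so the $m$-th entry of $\lambda+\alpha_i$ is zero too. Then $b^{\rm right}_{i+1,m}=(u-x)b^{\rm left}_{i+1,m}$ by \eqref{eq:slide}. Both series are polynomials by induction, which proves the claim.

Closing the strand with $k\geq0$ further dots gives $\Res_uu^kb_ib_{i+1,m}=0$, by (U1). So $b_{i,m}$ is a polynomial.
\end{proof}

\begin{thm}\label{thm:compare}
Consider $\Theta\colon\cS(n,r)\to\cC(n,r)$.
\begin{enumerate}
\item If $r\leq n-2$, then $\Theta$ is an isomorphism.
\item If $r=n-1$, then $\Theta$ is full, its kernel is generated by $c$, and $c\neq0$.
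\item If $r\geq n$, then $\Theta$ is neither full nor faithful.
\end{enumerate}
\end{thm}

\begin{proof}
\noindent$\bullet$ \emph{The inverse for $r<n$.}
Every $\lambda\in\Lambda(n,r)$ has a zero entry. Suppose it has at least two. Then consecutive zeros $m<m'$ of the periodic sequence $\lambda$ satisfy $m'<m+n$. So $b_{m,m'}=1$ by Lemma \ref{lem:poly}. The same then holds for any two zeros, and $c_\lambda=0$.

Otherwise $r=n-1$ and $\lambda=\omega_m:=(1^n)-\epsilon_m$ for some $m$. Since $F_m1_\lambda=0$, the series $b_m^{-1}$ is a polynomial. So $b_{m,m+n}=b_mb_{m+1,m+n}$ is a quotient of monic linear polynomials, and it equals $1$ modulo $c_\lambda$. Furthermore, $\eta\colon1_{\omega_m}\to F_mE_m1_{\omega_m}$ is invertible by the inversion relation. Sliding $c_{\omega_m}$ through $E_m$ shows that it lies in the ideal generated by $c_{\omega_{m+1}}$. So all $c_{\omega_m}$ lie in the ideal generated by $c=c_{\omega_n}$.

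In $\cS(n,r)/(c)$ we can therefore define $p_i=b_{i,m}$, for any $m\geq i$ with $\lambda_m=0$. By Lemma \ref{lem:poly} this is a monic polynomial of degree $\lambda_i$. It satisfies $p_{i+n}(u)=p_i(u+y)$ and \eqref{eq:C1}.

By \eqref{eq:slide}, it suffices to check \eqref{eq:C2} on a non-zero $E_j1_\lambda$ for a single $i\in\Z$. If $\lambda_i=0$ for some $i\not\equiv j,j+1$, then for this $i$ the relation reads $1=1$. Otherwise $\lambda=\omega_j$. Then $\eta$ is invertible, so by adjunction the dot on $E_j1_\lambda$ equals an element $\xi\in\End(1_\lambda)$. By (U1) we get $b_j=(u-\xi)^{-1}$. So $p_{j+1}^{\rm right}=u-x$ and $p_{j+1}^{\rm left}=1$, as required.

This defines a $2$-functor $\cC(n,r)\to\cS(n,r)/(c)$. By \eqref{eq:C1} it is inverse to the one induced by $\Theta$. We have proved (1), and (2) except for the claim that $c\neq0$.

\smallskip\noindent$\bullet$ \emph{Non-vanishing for $r=n-1$.}
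We construct a second $2$-representation of $\cS(n,n-1)$. Send $\omega_m$ to $\Q[y,\xi_m]$ for $m\in I$, and all other weights to zero. Put $\xi_{n+1}=\xi_1-y$. Send $E_j1_{\omega_j}$ and $F_j1_{\omega_{j+1}}$ to the mutually inverse bimodules $\Q[y,x]$ on which $\xi_j$ and $\xi_{j+1}$ act as $x$. Let the dot act by $x$ and the crossings by zero, and let $\eta,\varepsilon$ be the canonical isomorphisms wherever they are non-zero.

The words $E_\bi$ with non-zero image have $i_{k+1}\equiv i_k+1$ for all $k$, and $Q_{i_ki_{k+1}}(x_k,x_{k+1})$ vanishes on them. So the KLR relations hold. For $i\neq j$, both $E_jF_i$ and $F_iE_j$ map to zero. For $i=j$, the maps to be inverted are $\eta$, $\varepsilon$ or a map between zero bimodules. Thus we have a $2$-representation.

In weight $\omega_n$ it sends $b_{n-1}$ to $u-\xi_n$, sends $b_n$ to $(u-\xi_n)^{-1}$, and sends $b_1,\dots,b_{n-2}$ to $1$. So it sends $c$ to $y\neq0$.

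\smallskip\noindent$\bullet$ \emph{The case $r\geq n$.}
Choose $\lambda$ with no zero entry. The relations of $\cU$ are invariant under subtracting $(1^n)$ from all weights. This gives a $2$-functor $\cS(n,r)\to\cS(n,r-n)$, which sends $c_\lambda$ to $c_{\lambda-(1^n)}+y$. The latter acts on $R_{\lambda-(1^n)}$ by $y$. So $c_\lambda\neq0$, and $\Theta$ is not faithful.

By (U2), the degree two part of $\End_{\cS(n,r)}(1_\lambda)$ is spanned by $y,\beta_1,\dots,\beta_n$. Since $\Theta(c_\lambda)=0$, its image has dimension at most $n$. But $R_\lambda$ has dimension $n+1$ in degree two, so $\Theta$ is not full.
\end{proof}

\subsection{The extended affine Hecke category}
Let $3\leq r<n$, and let $\mathcal D$ be the diagrammatic extended affine Hecke category of \cite[Section 2]{MT}. We use the following from that paper.
\begin{itemize}
\item There is an equivalence $\mathcal F$ from $\mathcal D$ to the extended Bott--Samelson bimodules over $R\otimes\Q$ \cite[Section 2.2.2]{MT}.
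\item There is a $2$-functor $\mathcal F'$ from $\cS(n,r)$ to bimodules \cite[Section 5]{MT}. It agrees with $\Gamma\Theta$ on words, up to shifts. It maps $\End(1_{(1^r)})$ onto $R\otimes\Q$ and kills $c$.
\item There is a monoidal functor $\Sigma_{n,r}$ from $\mathcal D$ to the endomorphisms of $(1^r)$ in $\cS(n,r)/(c)$, with $\mathcal F'\Sigma_{n,r}=\mathcal F$ \cite[Lemmas 4.1 and 6.1]{MT}.
\end{itemize}
In \cite{MT} the target of $\Sigma_{n,r}$ is $\cS(n,r)$ itself. The verification of the box relations there uses the identity $c=0$. It is deduced from the assertion $\End(1_{(1^r)})\cong R\otimes\Q$, but the argument given exhibits $r+2$ generators of that ring rather than $r+1$. This is why we have divided by $c$. By Theorem \ref{thm:compare}, doing so makes a difference only for $r=n-1$.

\begin{thm}\label{thm:conj}
For $3\leq r\leq n-2$, the functor $\Sigma_{n,r}\colon\mathcal D\to\cS(n,r)((1^r),(1^r))$ is full and faithful, and induces an equivalence of Karoubi envelopes. For $3\leq r=n-1$ the same holds with $\cS(n,r)/(c)$ in place of $\cS(n,r)$. In that case no graded linear monoidal functor $\mathcal D\to\cS(n,r)((1^r),(1^r))$ is full.
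\end{thm}

\begin{proof}
Identify $\cS(n,r)/(c)$ with $\cC(n,r)$. On $\End(1_{(1^r)})=R\otimes\Q$, the functor $\mathcal F'$ is a graded surjection onto $R\otimes\Q$, so it is injective. By Corollary \ref{cor:rigid}, $\mathcal F'$ is faithful on the endomorphisms of $(1^r)$. Since $\mathcal F'\Sigma_{n,r}$ is full and faithful, so is $\Sigma_{n,r}$.

Let $X$ be a word from $(1^r)$ to itself. Each $R_\mu$ is a direct summand of $R$ as an $R_\mu$-bimodule. Inserting $R$ in every region shows that $B(X)$ is a summand of a shifted tensor product of bimodules $R\otimes_{R_\mu}R$ and rotation bimodules. The former are Soergel bimodules for $S_r$. So $B(X)$ is a summand of a sum of shifted extended Bott--Samelson bimodules. By Theorem \ref{thm:main}, $X$ is a summand of a sum of shifts of objects in the image of $\Sigma_{n,r}$.

Finally, let $r=n-1$. The endomorphisms of the unit in degree two have dimension $r+1$ in $\mathcal D$. By Theorem \ref{thm:compare}(2), they have larger dimension in $\cS(n,r)$.
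\end{proof}

\section{The Grothendieck groups}\label{sec:K0}

For a field $\Bbbk$, a subscript $\Bbbk$ denotes extension of scalars from $\Z$ to $\Bbbk$.

\begin{thm}\label{thm:K0}
For $n\geq2$, any $r$ and any field $\Bbbk$, sending generators to generators gives isomorphisms of $\cA$-algebras
\[
\bU(n,r)_\cA\cong K_0(\Kar\cS(n,r)_\Bbbk)\cong K_0(\Kar\cC(n,r)_\Bbbk).
\]
\end{thm}

\begin{proof}
By (U2) and the reduction at the start of the proof of Theorem \ref{thm:main}, all $\Hom$-spaces are bounded below and finite-dimensional in each degree. So the Karoubi envelopes are Krull--Schmidt, and their Grothendieck groups are free over $\cA$.

In each $\Hom$-category with source $\lambda$, we may divide by $y$ without changing $K_0$. In $\cC(n,r)$ we may also divide by the positive part of $R_\lambda$. Indeed, the degree zero parts of these ideals in endomorphism rings are nilpotent. After this, the functors from $\cU$ are full, by \eqref{eq:span}, and hence surjective on $K_0$. By (U3), (S2) and the absence of torsion, we obtain surjections
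\[
\bU(n,r)_\cA\longrightarrow K_0(\Kar\cS(n,r)_\Bbbk)\longrightarrow K_0(\Kar\cC(n,r)_\Bbbk).
\]

Let $\xi\in1_\mu\bU(n,r)_\cA1_\lambda$ lie in the kernel of the composite. The rank of $\Hom$ over $R_\lambda\otimes\Bbbk$ is a bilinear form on the Grothendieck group of $\cC(n,r)_\Bbbk(\lambda,\mu)$ modulo $q-1$. By Theorem \ref{thm:main} and (S4), its value on words $X,Y$ is $\langle Xa^\lambda,Ya^\lambda\rangle$, where the configurations are taken to be orthonormal.

Modulo $q-1$, a positive integer multiple of $\xi$ is a linear combination of words. So $\langle\xi a^\lambda,\xi a^\lambda\rangle=0$, and hence $\xi a^\lambda=0$ at $q=1$. The group in (S4) is transitive on the configurations of weight $\lambda$, so $\xi=(q-1)\xi'$ with $\xi'\in\bS(n,r)_\cA$. By (S1), $\xi'$ lies in $\bU(n,r)_\cA$. It lies in the kernel because $K_0$ is torsion-free. Thus $\xi$ is divisible by every power of $q-1$, and $\xi=0$.
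\end{proof}

By \eqref{eq:zero}, the $n$ Chevalley generators of each sign do not suffice for $\bS(n,r)$ when $r\geq n$. One more colour always does. For $n\geq1$, let $\cC^+(n,r)$ be the full sub-$2$-category of $\cC(n+1,r)$ on the objects $(\lambda,0)$ with $\lambda\in\Lambda(n,r)$.

Following \cite[Section 5.1]{MT}, consider the rings $R_\mu\otimes\Q$, for all compositions $\mu$ of $r$. An \emph{extended singular Soergel bimodule} is a summand of a sum of shifted tensor products of induction, restriction and rotation bimodules between these rings. A rotation moves the first block of variables to the end and subtracts $y$ from them, or does the inverse.

\begin{thm}\label{thm:all}
For all $n\geq1$, all $r\geq0$ and every field $\Bbbk$,
\[
K_0(\Kar\cC^+(n,r)_\Bbbk)\cong\bS(n,r)_\cA.
\]
For $\lambda,\mu\in\Lambda(n,r)$, the $2$-functor $\Gamma$ is an equivalence from $\Kar\cC^+(n,r)_\Q((\lambda,0),(\mu,0))$ to the category of all extended singular Soergel $(R_\mu,R_\lambda)$-bimodules.

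For $n\geq2$, the same holds for $\Kar\cC(n,r)_\Q(\lambda,\mu)$ if and only if $\lambda$ or $\mu$ has a zero entry. In particular it holds for all $\lambda$ and $\mu$ when $r<n$.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:K0}, \eqref{eq:zero} and (S3).

Each $B(X)$ is an extended singular Soergel bimodule, and $\Gamma$ is fully faithful over $\Q$ by Theorem \ref{thm:main}. It remains to find the essential image.

Suppose first that $r<n$. The bimodules $B(E_j^k1_\lambda)$ and $B(F_j^k1_\lambda)$ are sums of shifts of the bimodule which transfers $k$ variables between blocks $j$ and $j+1$. For $j<n$ there are three special cases. Transferring a whole block to an empty position gives an identity bimodule. Transferring part of a block to an empty position gives an induction, and transferring a whole block to an occupied position gives a restriction. For $j=n$, transferring a whole block to an empty position gives a rotation. There is always an empty position, and identity bimodules move it to where it is needed. So $\Gamma$ is essentially surjective on Karoubi envelopes.

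In general, replace $E_n$ by $E_nE_{n+1}$ and $F_n$ by $F_{n+1}F_n$ in a word, and append a zero to the weights. This does not change its graded bimodule. By Theorem \ref{thm:main} we get fully faithful functors
\[
\Kar\cC(n,r)_\Q(\lambda,\mu)\longrightarrow
\Kar\cC(n',r)_\Q\bigl((\lambda,0,\dots,0),(\mu,0,\dots,0)\bigr)
\]
for $n'>\max(n,r)$, compatible with $\Gamma$. By Theorem \ref{thm:K0} and (S3), they induce on $K_0$ the inclusion $1_\mu\bU(n,r)_\cA1_\lambda\subset1_\mu\bS(n,r)_\cA1_\lambda$. A fully faithful functor between Krull--Schmidt categories is an equivalence if and only if it is surjective on $K_0$. So \eqref{eq:zero} proves the statement about $\cC(n,r)$. Applying it to $\cC(n+1,r)$ proves the statement about $\cC^+(n,r)$.
\end{proof}

\end{document}
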